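\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\operatorname{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ty}{\tilde{\mathbf{y}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}
\title{Rational integers as sums of many units}
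\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many integers up to $X$ are sums of at most $k$ units of a number field when $k$ grows with $X$? For real quadratic fields we prove an asymptotic formula with no restriction on the growth of $k$, and we find where the formula of Frei, Widmer and Ziegler for fixed $k$ breaks down. For general fields we obtain asymptotics uniformly for $k$ up to a power of $\log X$. If the unit rank is at least two, we also determine the order of magnitude of the logarithm of the count for all large $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\C$ be a number field. If $\alpha$ is a sum of units of $\OO_L$, let $\ell(\alpha)$ be the least possible number of summands, with $\ell(0)=0$. Put
\[
\NN_{L,k}:=\{n\in\Z:\ell(n)\le k\},\qquad \NN_{L,k}(X):=\#\{n\in\NN_{L,k}:|n|\le X\}.
\]
Jarden and Narkiewicz showed that $\NN_{L,k}$ has density zero, and they asked for more \cite[Problem C]{JN}.

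\begin{problem}[Jarden and Narkiewicz]
Find the asymptotic behaviour of $\NN_{L,k}(X)$.
\end{problem}

Frei, Widmer and Ziegler \cite[Theorem 1]{FWZ} answered this for quadratic fields and fixed $k$. For a real quadratic field with fundamental unit $\eta>1$, write
\[
X=\eta^t,\qquad k=2\rho+\kappa\quad\text{with }\kappa\in\{0,1\}.
\]
Their theorem states that
\begin{equation}\label{eq:FWZ}
\NN_{L,k}(X)=(2\kappa+1)\frac{(2t)^\rho}{\rho!}+O_{k,L}(t^{\rho-1}).
\end{equation}
The subject of this article is uniformity in $k$. Our first result covers every rate of growth of $k$, up to and beyond the point where all integers $|n|\le X$ are counted.

\begin{theorem}\label{thm:quad}
Let $L$ be real quadratic. There are a real-analytic function $\phi$ on $[0,1]$, for which $\mu(w):=w\phi'(w)$ has positive derivative, and positive continuous functions $\Psi_0,\Psi_1$ on $[0,1]\times\R/\Z$, with the following property. Define $w$ and $V$ by
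\[
\mu(w)=\min\{\rho/t,\mu(1)\},\qquad V=tw\mu'(w).
\]
If $k$ and $X$ tend to infinity in any manner, then
\[
\NN_{L,k}(X)\sim\Psi_\kappa(w,t)\,\frac{\exp(t\phi(w))}{\sqrt{2\pi V}}\sum_{j\in\Z,\ j\le\rho}w^{-j}\exp\left(-\frac{(j-t\mu(w))^2}{2V}\right).
\]
Moreover, $\phi(w)=2w+O(w^2)$, $\phi(1)=\log\eta$, $\Psi_\kappa(0,t)=2\kappa+1$ and $\Psi_\kappa(1,t)=2$.
\end{theorem}

The functions $\phi$ and $\Psi_\kappa$ are given in \eqref{eq:phi} and \eqref{eq:Psi}. When $w$ stays away from $1$, the sum over $j$ is asymptotic to $w^{-\rho}/(1-w)$. The two ends of the range give the following.

\begin{corollary}\label{cor:quad}
Let $L$ be real quadratic and let $X\to\infty$.
\begin{enumerate}
\item Suppose that $k=o(\log X)$. Then $\NN_{L,k}(X)$ is asymptotic to the main term of \eqref{eq:FWZ} if and only if $k=o((\log X)^\vartheta)$, where
\[
\vartheta=\begin{cases}1/2&\text{if $L=\Q(\sqrt2)$ or $L=\Q(\sqrt5)$,}\\ 2/3&\text{otherwise.}\end{cases}
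\]
\item Uniformly in $k$, with $y=(\rho-t\mu(1))/\sqrt{t\mu'(1)}$,
\[
\frac{\NN_{L,k}(X)}{2X}=\frac1{\sqrt{2\pi}}\int_{-\infty}^y\exp(-u^2/2)\,du+o(1).
\]
\end{enumerate}
\end{corollary}

Now let $L$ be arbitrary, and let $L_0$ be its largest subfield that is normal over $\Q$. Write $d_K,r_K,w_K,R_K$ for the degree, the unit rank, the number of roots of unity and the regulator of a number field $K$. Let $\cK$ represent the isomorphism classes of those subfields $K\ne\Q$ of $L_0$ all of whose proper subfields have unit rank less than $r_K$. Thus $\cK\neq\emptyset$ exactly when $L_0$ has infinitely many units. For $\vm\in\Z_{\ge0}^\cK$ put $d(\vm):=\sum m_Kd_K$, $r(\vm):=\sum m_Kr_K$ and
\[
\omega(\vm):=\prod_{K\in\cK}\frac{\gamma_K^{m_K}}{m_K!},\qquad\text{where }\gamma_K:=\frac{w_Kd_K^{r_K}}{r_K!\,R_K\,\#\operatorname{Aut}(K)}.
\]
Let $\rho(k)$ be the maximum of $r(\vm)$ subject to $d(\vm)\le k$, and call the vectors attaining it \emph{optimal}. We shall see that $\NN_{L,e}$ is finite if $\rho(e)=0$, so we may define
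\[
c_{L,k}:=\sum_{\vm\text{ optimal}}\omega(\vm)\,\#\NN_{L,k-d(\vm)}.
\]
Finally, let $\Lambda:=1$ if all fields in $\cK$ are totally real, and $\Lambda:=\log\log X$ otherwise.

\begin{theorem}\label{thm:gen}
Suppose that $\cK\ne\emptyset$. There are $C,\delta>0$ with $C\delta<1$, depending only on $L$, such that for $X\ge16$ and $2\le k\le(\log X)^\delta$,
\[
\NN_{L,k}(X)=c_{L,k}(\log X)^{\rho(k)}\left(1+O_L\left(\frac{k^C\Lambda}{\log X}\right)\right).
\]
\end{theorem}

For real quadratic $L$ we have $\cK=\{L\}$ and $\gamma_L=2/\log\eta$, so this contains \eqref{eq:FWZ}. Corollary \ref{cor:quad} shows that a restriction of $k$ to a power of $\log X$ is needed. We do not determine the best exponent in higher rank, and for larger $k$ we obtain only the following.

\begin{theorem}\label{thm:order}
Suppose that $r_L\ge2$. Whenever $k$ and $X$ exceed a constant depending only on $L$,
\[
\log\NN_{L,k}(X)\asymp_L\begin{cases}\min\{\log X,\ k\log\log X\}&\text{if }\cK\ne\emptyset,\\ \min\{\log X,\ k\log k\}&\text{if }\cK=\emptyset.\end{cases}
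\]
Moreover, $\ell(n)\ll_L\log n/\log\log n$ for all $n\geq16$, and $\ell(n)\gg_L\log n/\log\log n$ for almost all $n$.
\end{theorem}

Earlier work on these sets keeps $k$ fixed. Sums of two units are studied in \cite{TVY,VZ} and sums of three units in \cite{PVZ}, while \cite{Everest,FTZ} count sums of units by their norm. A growing number of summands has been considered for the numbers $\pm2^a3^b$. There a greedy algorithm uses $O(\log n/\log\log n)$ terms \cite{DJM}, and we adapt this idea in Lemma \ref{lem:greedy}. Congruences give a lower bound for infinitely many $n$ that is smaller by a factor $\log\log\log n$ \cite{DH}; see also \cite{AHL}. The difficulty is that the summands may be far larger than their sum.

The finite set of carries in Lemma \ref{lem:split} is a familiar device for expansions of minimal weight, see Frougny and Steiner \cite{FrSt}. Cutting at long runs of zeros was used for digital functions by Kropf and Wagner \cite{KW}, and we treat the resulting generating function by standard methods \cite[Chapter IX]{FS}. From \cite{FWZ} we take the idea of comparing a representation with its conjugates. For Theorem \ref{thm:gen} we can afford only a factor $k^{O(1)}$ per summand, so bounds for unit equations such as that of \cite{Evertse} are too large. We derive what we need from the interval theorem of Evertse and Ferretti \cite{EF}.

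Section \ref{sec:split} decomposes shortest representations in a quadratic field into independent pieces, and Section \ref{sec:count} counts them. Theorem \ref{thm:quad} and its corollary follow in Section \ref{sec:proofquad}. The rest of the article can be read separately. Section \ref{sec:ueq} treats long unit equations, Section \ref{sec:traces} shows that sums of traces dominate, and Section \ref{sec:clash} shows that such sums rarely coincide. Theorems \ref{thm:gen} and \ref{thm:order} are proved in Section \ref{sec:proofgen}. Implied constants, and the positive constants $c,C$, depend only on $L$ and may change from line to line.

\section{Splitting shortest representations}\label{sec:split}

In Sections \ref{sec:split}--\ref{sec:proofquad}, the field $L$ is real quadratic and $\alpha'$ is the conjugate of $\alpha$. A \emph{word} is a finitely supported sequence $\vc=(c_j)_{j\in\Z}$ of integers. It has \emph{value} $\alpha=\sum c_j\eta^j$ and \emph{weight} $\|\vc\|=\sum|c_j|$, and it is \emph{minimal} if $\|\vc\|=\ell(\alpha)$. The integer $\eta^2+\eta^{-2}\ge3$ is a sum of two units, so it bounds the digits $|c_j|$ of all minimal words.

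\begin{lemma}\label{lem:split}
There is $\eps_0>0$ with the following property. If $\alpha,\beta\in\Z[\eta]$ and $|\alpha'\beta|\le\eps_0$, then $\ell(\alpha+\beta)=\ell(\alpha)+\ell(\beta)$, and the minimal words of $\alpha+\beta$ are exactly the sums of a minimal word of $\alpha$ and one of $\beta$.
\end{lemma}

\begin{proof}
Let $\eps_0=\eta^{-h-1}$ with a large integer $h$. We may assume $\beta\ne0$ and, after multiplying $\alpha$ and $\beta$ by the same unit, that $|\beta|\le1$ and $|\alpha'|\le\eta^{-h}$. Let $\vc$ be a minimal word of $\alpha+\beta$. For $0\le i\le h$ put
\[
s_i:=\eta^{-i}\Big(\sum_{j\ge i}c_j\eta^j-\alpha\Big)=\eta^{-i}\Big(\beta-\sum_{j<i}c_j\eta^j\Big).
\]
The first expression bounds $s_i'$ and the second bounds $s_i$. Hence $s_i$ lies in a finite subset of $\Z[\eta]$ that is independent of $h$.

Suppose that no $s_i$ vanishes. As $s_i=\eta s_{i+1}+c_i$, the runs of zeros in $c_0,\dots,c_{h-1}$ have bounded length. Therefore
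\[
\|\vc\|\ge\ell(\alpha+\eta^hs_h)+\ell(\beta-s_0)+ch-1\ge\ell(\alpha)+\ell(\beta)+ch-C,
\]
which contradicts minimality if $h$ is large. So some $s_i$ is zero, and $\vc$ splits into words of $\alpha$ and $\beta$ with disjoint supports. Both claims follow.
\end{proof}

If $c_j\ne0$ in a minimal word of $\beta$, then $\ell(\beta\pm\eta^j)<\ell(\beta)$ for one choice of sign. The lemma then gives
\begin{equation}\label{eq:top}
|\beta|>\eps_0\eta^j\qquad\text{and}\qquad|\beta'|>\eps_0\eta^{-j}.
\end{equation}
So $\beta$ has finitely many minimal words. We call the lexicographically first of them \emph{canonical} and denote it by $\vc(\beta)$. The lexicographic order is compatible with addition and with shifts. Hence shifts of canonical words, and their restrictions to intervals, are canonical, and $\vc(\alpha+\beta)=\vc(\alpha)+\vc(\beta)$ in Lemma \ref{lem:split}.

Fix a large integer $g$. We read finite strings of digits from the highest position downwards, and write $0^g$ for $g$ zeros. A \emph{block} is a canonical string that begins and ends with a non-zero digit and does not contain $0^g$. A \emph{letter} is either the string $0$, or $0^g$ followed by a block. Lemma \ref{lem:split} applies to the values of two minimal words separated by $g$ zeros, so all concatenations of letters are canonical. Conversely, a canonical string that begins with $0^g$, or has only zeros, is a concatenation of letters in exactly one way.

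For $n\in\Z$, let $i(n)$ be the least $i\ge0$ such that $\vc(n)$ vanishes on $[i,i+g)$. We call $n$ a \emph{core} if $\vc(n)$ vanishes on $[i(n),\infty)$. For $M\ge g$, let $\cI_M$ be the set of $n\in\Z$ for which $\vc(n)$ vanishes on $[M-g,\infty)$.

\begin{proposition}\label{prop:code}
Consider the pairs $(\alpha,n_0)$, where $n_0$ is a core with $i(n_0)+g\le M$, and $\alpha$ is the value of a possibly empty concatenation of letters filling the positions $[i(n_0)+g,M)$. The map $(\alpha,n_0)\mapsto n=\alpha+\alpha'+n_0$ is a bijection onto $\cI_M$, and $\ell(n)=2\ell(\alpha)+\ell(n_0)$.
\end{proposition}

\begin{proof}
Suppose that $i\geq0$, that $\vc(\alpha)$ is supported on $[i+g,\infty)$, and that $n_0$ is any integer with $|n_0|\ll\eta^i$. Here the constants are independent of $g$. Then $|\alpha'|\ll\eta^{-i-g}$, so Lemma \ref{lem:split} applies to the pairs $(n_0,\alpha')$ and $(\alpha,n_0+\alpha')$. For $n=\alpha+\alpha'+n_0$ we obtain
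\[
\ell(n)=2\ell(\alpha)+\ell(n_0),\qquad\vc(n)=\vc(\alpha)+\vc(n_0)+\vc(\alpha').
\]
By \eqref{eq:top}, the word $\vc(\alpha')$ is supported on negative positions.

For a pair as in the proposition, this shows that $n\in\cI_M$, that $i(n)=i(n_0)$, and that $\vc(\alpha)$ is the part of $\vc(n)$ on $[i(n),\infty)$. So the map is injective. Given $n\in\cI_M$, define $\alpha$ by this last rule and put $n_0=n-\alpha-\alpha'$. Then $|n_0|\ll\eta^{i(n)}$, and the displayed identity shows that $n_0$ is a core with $i(n_0)=i(n)$.
\end{proof}

\section{Counting words of bounded weight}\label{sec:count}

Fix $\kappa$ and put $\ell_\kappa(n):=\lceil(\ell(n)-\kappa)/2\rceil$, so that $\ell(n)\le k$ means $\ell_\kappa(n)\le\rho$. Write $|\sigma|$ for the number of digits of a string $\sigma$, and define
\[
\Phi(x,z):=\sum_{\sigma\text{ letter}}x^{|\sigma|}z^{\|\sigma\|},\qquad\Gamma(x,z):=\sum_{n\text{ core}}x^{i(n)+g}z^{\ell_\kappa(n)}.
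\]
With $Z_M(z):=\sum_{n\in\cI_M}z^{\ell_\kappa(n)}$, Proposition \ref{prop:code} says that
\begin{equation}\label{eq:gf}
\sum_{M\ge g}Z_M(z)x^M=\frac{\Gamma(x,z)}{1-\Phi(x,z)}.
\end{equation}

\begin{lemma}
For $w\in[0,1]$ there is a unique $x(w)>0$ with $\Phi(x(w),w)=1$. Both $\Phi$ and $\Gamma$ converge absolutely in a neighbourhood of $\{|x|\le x(w),\ |z|\le w\}$.
\end{lemma}

\begin{proof}
Let $\Omega(x,z)=\sum x^{|\sigma|}z^{\|\sigma\|}$, summed over the canonical strings without $0^g$. These are the blocks, padded with fewer than $g$ zeros on each side, and finitely many zero strings. So for $x,z>0$, the series $\Phi$ converges if and only if $\Omega$ does.

In that case $\Gamma$ converges too. Indeed, the digits of a core $n$ on $[0,i(n))$ form such a string $\sigma$. If $\alpha$ is its value, then $n-\alpha-\alpha'$ is a bounded integer. Hence $O(1)$ cores share the same $\sigma$, and $\ell(n)=\ell(\alpha)+\ell(n-\alpha)=2\|\sigma\|+O(1)$.

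The strings in $\Omega$ satisfy $|\sigma|/g-1\le\|\sigma\|\ll|\sigma|$. By the first inequality $\Omega(2,z)$ converges for small $z$, which settles the case $w=0$, with $x(0)=1$. For $w>0$ the coefficients $a_m$ of $x^m$ in $\Omega(x,w)$ satisfy $a_{m+n}\le a_ma_n$. If the radius of convergence $\varrho$ is finite, Fekete's lemma gives $a_m\ge\varrho^{-m}$. In any case, $\Phi(x,w)$ increases from $0$ to $\infty$ on $[0,\varrho)$. So $x(w)$ exists and is less than $\varrho$. As $\|\sigma\|\ll|\sigma|$, convergence persists when both variables are slightly increased.
\end{proof}

By the implicit function theorem, the functions
\begin{equation}\label{eq:phi}
\phi(w):=-\log x(w),\qquad\Theta(w):=\frac{\Gamma(x(w),w)}{x(w)\,\partial_x\Phi(x(w),w)}>0
\end{equation}
extend holomorphically to a neighbourhood of $[0,1]$. From $\Phi=x+2x^{g+1}z+O(z^2)$ we get $\phi(w)=2w+O(w^2)$. Also $\Theta(0)=2\kappa+1$, since $0$ and $\pm1$ are cores.

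Give the letter $\sigma$ the probability $x(w)^{|\sigma|}w^{\|\sigma\|}$. Differentiating $\Phi(x(w),w)=1$ twice gives
\[
\mu(w)=\frac{\mathbb E\|\sigma\|}{\mathbb E|\sigma|},\qquad w\mu'(w)=\frac{\mathbb E\big[(\|\sigma\|-\mu(w)|\sigma|)^2\big]}{\mathbb E|\sigma|}.
\]
Both are positive for $w>0$, as the letters $0^g1$ and $0$ show. Since $\mu'(0)=2$, we have $\mu'\asymp1$ on $[0,1]$.

Now let $w$ and $V$ be as in Theorem \ref{thm:quad}, so that $V\asymp tw\asymp\min\{\rho,t\}$. Let $f$ be the normal density with mean $t\mu(w)$ and variance $V$, and put
\[
G:=\sum_{j\le\rho}w^{\rho-j}f(j),\qquad N_M(j):=\#\{n\in\cI_M:\ell_\kappa(n)\le j\}.
\]

\begin{proposition}\label{prop:llt}
Let $b\ge0$ be a fixed integer. If $k,X\to\infty$ and $M=t+O(1)$, then
\[
N_M(\rho-b)\sim\Theta(w)\,x(w)^{-M}w^{b-\rho}\,G.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:llt}}
If $|z|\le1$, $|x|\le x(|z|)$ and $\Phi(x,z)=1$, then every term of $\Phi(x,z)$ equals the corresponding term of $\Phi(x(|z|),|z|)$. The letters $0$ and $0^g1$ then force $x=x(|z|)$ and $z=|z|$. We apply the residue theorem to \eqref{eq:gf} and use compactness. For every sufficiently small open neighbourhood $\cU\subset\C$ of $[0,1]$, there is $c>0$ with
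\begin{align*}
Z_M(z)&=\Theta(z)\exp(M\phi(z))\big(1+O(\exp(-cM))\big)&&(z\in\cU),\\
Z_M(z)&\ll\exp(M\phi(|z|)-cM)&&(|z|\le1,\ z\notin\cU).
\end{align*}
If $z=w\exp(i\theta)\in\cU$ with $|\theta|\le\pi$, then $w$ or $\theta$ is small, and
\[
\phi(z)-\phi(w)=i\mu(w)\theta-\tfrac12w\mu'(w)\theta^2+O(w|\theta|^3).
\]
The real part is at most $-cw\theta^2$. This is clear for small $\theta$, and for small $w$ the real part equals $-2w(1-\cos\theta)+O(w^2\theta^2)$.

Let $p(j)$ be the probability that $\ell_\kappa(n)+b=j$, when $n\in\cI_M$ is chosen with probability $w^{\ell_\kappa(n)}/Z_M(w)$. In the Fourier inversion formula for $p(j)$, substitute $\theta=u/\sqrt V$. As $V\to\infty$, the above estimates and dominated convergence give
\[
\sup_j|p(j)-f(j)|=o(V^{-1/2}).
\]
Since $p$ has total mass $1$, it follows that $\sum_j|p(j)-f(j)|=o(1)$. On the other hand, $\rho$ is the mean of $f$ if $w<1$, and is at least the mean if $w=1$. Thus $G\gg\min\{1,V^{-1/2}/(1-w)\}$, and the two error bounds give $\sum_{j\le\rho}w^{\rho-j}p(j)\sim G$. It remains to note that
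\[
N_M(\rho-b)=Z_M(w)\,w^{b-\rho}\sum_{j\le\rho}w^{\rho-j}p(j).\qed
\]

\section{Proof of Theorem \ref{thm:quad}}\label{sec:proofquad}

We have to pass from $\cI_M$ to the interval $[-X,X]$. Concatenate infinitely many independent letters with the above probabilities to a string $y_1y_2\ldots$, and put $Y_w:=\sum y_j\eta^{-j}$. The law of $Y_w$ is weakly continuous in $w$, and $Y_0=0$.

For $w>0$ this law has no atoms. Indeed, it is an average of its images under the affine contractions that prepend a letter. If there were atoms, the finite set of heaviest ones would be stable under the inverse of each contraction, and would thus consist of common fixed points. But the letters $0$ and $0^g1$ have different fixed points. It follows that $\mathbb P(|Y_w|\le\xi)$ is continuous on $[0,1]\times(0,\infty)$. It is positive, because the letter $0$ has positive probability.

For an integer $M\ge t+C$, with $C$ large, define
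\begin{equation}\label{eq:Psi}
\Psi_\kappa(w,t):=\Theta(w)\,x(w)^{t-M}\,\mathbb P(|Y_w|\le\eta^{t-M}).
\end{equation}
If $\xi$ is small, then by \eqref{eq:top} the event $|Y_w|\le\xi$ forces the first letter to be $0$, so $\mathbb P(|Y_w|\le\xi)=x(w)\mathbb P(|Y_w|\le\eta\xi)$. Hence \eqref{eq:Psi} does not depend on $M$. It is therefore positive, continuous and of period $1$ in $t$, and $\Psi_\kappa(0,t)=2\kappa+1$.

Take $M=\lceil t+C\rceil$. By \eqref{eq:top}, the set $\cI_M$ contains all integers $|n|\le X$. It suffices to prove the theorem along sequences on which $\kappa$ is constant, $w\to w_0$, and $t-M$ converges. Choose $n$ uniformly among the elements of $\cI_M$ with $\ell_\kappa(n)\le\rho$. Prescribe the first $D$ letters in Proposition \ref{prop:code}, with $a$ digits and weight $b$ in total. By Proposition \ref{prop:llt}, they occur with probability
\[
N_{M-a}(\rho-b)/N_M(\rho)\longrightarrow x(w_0)^aw_0^b.
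\]
They determine $n\eta^{-M}$ up to $O(\eta^{-D})$, so $n\eta^{-M}$ converges in law to $Y_{w_0}$. Thus
\[
\NN_{L,k}(X)\sim\mathbb P(|Y_w|\le\eta^{t-M})N_M(\rho)\sim\Psi_\kappa(w,t)\exp(t\phi(w))w^{-\rho}G,
\]
as claimed. For $k\ge X$ this reads $2X\sim\Psi_\kappa(1,t)\exp(t\phi(1))$, which gives the values at $w=1$.\qed

\subsection{Proof of Corollary \ref{cor:quad}}
If all strings were admitted as canonical, \eqref{eq:phi} would give, for small $w$,
\[
\phi^*(w)=\log\sum_{j\in\Z}w^{|j|}=2w+\tfrac23w^3+O(w^5).
\]
Let $\nu_j$ count the strings of weight $j$ that have the shape of a block but are not canonical. Clearly $\nu_1=0$. Removing these strings from $\Phi$ shows that $\phi=\phi^*-\nu_2w^2+O(w^3)$, and that $\phi=\phi^*-\nu_3w^3+O(w^4)$ if $\nu_2=0$. Since $\nu_3\ne2/3$, we get
\[
\phi(w)=2w+aw^q+O(w^{q+1}),\qquad a\ne0,
\]
with $q=2$ if $\nu_2>0$, and $q=3$ otherwise.

Now $\nu_2>0$ means that two different words of weight at most $2$ have the same value. The leading term of their difference then shows that $\eta\le3$, so $\eta=(1+\sqrt5)/2$ or $\eta=1+\sqrt2$. In these two cases $\nu_2$ is indeed positive, as $\eta^2=\eta+1$ and $\eta^2-1=2\eta$, respectively.

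For (1) we may assume by \eqref{eq:FWZ} that $k\to\infty$. Then $w\sim\rho/2t\to0$ and $G\sim(2\pi\rho)^{-1/2}$. From $\rho/t=2w+qaw^q+O(w^{q+1})$ we find
\[
t\phi(w)-\rho\log w=\rho+\rho\log(2t/\rho)+(a+o(1))tw^q.
\]
By Stirling's formula, the quotient of $\NN_{L,k}(X)$ and the main term of \eqref{eq:FWZ} tends to $1$ if and only if $t(\rho/t)^q\to0$. This is (1).

For (2), monotonicity lets us assume that $y$ is bounded. The case $y\ge0$ is immediate from the theorem. If $y<0$, then $\log w=(y+o(1))/\sqrt V$, so that
\[
\exp(t\phi(w))w^{-\rho}\sim X\exp(-y^2/2),\qquad G\sim\frac1{\sqrt{2\pi}}\int_0^\infty\exp(yu-u^2/2)\,du.
\]
Multiplying these gives (2).\qed

\section{Unit equations with many terms}\label{sec:ueq}

From now on $L$ is arbitrary. Let $F\subset\C$ be its normal closure, with $s$ archimedean places. For a place $v$ above $p\le\infty$, normalise $\|\cdot\|_v$ to restrict to $|\cdot|_p^{[F_v:\Q_p]/[F:\Q]}$. Put $\|\vy\|_v=\max_i\|y_i\|_v$, $h(\vy)=\sum_v\log\|\vy\|_v$ and $h(\alpha)=h(1,\alpha)$. Vectors are divided coordinatewise. A vanishing sum is \emph{minimal} if no non-empty proper subsum vanishes.

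For $m\ge2$, $\va\in(F^\times)^m$ and $T\ge1$, let $\cY(\va,T)$ be the set of projective points
\[
\vy=(\beta a_1u_1:a_2u_2:\dots:a_mu_m),\qquad u_i\in\OO_F^\times,\quad\beta\in F^\times,\quad h(\beta)\le T,
\]
for which $y_1+\dots+y_m$ is a minimal vanishing sum. Let $\cY(\va)$ be the subset obtained with $\beta=1$. The factor $\beta$ will be the integer to be represented.

\begin{proposition}\label{prop:ueq}
There is $C$, independent of $m$, $\va$ and $T$, such that:
\begin{enumerate}
\item $\#\cY(\va)\le(m-1)!^C$.
\item $\cY(\va,T)$ is a union of at most $(m-1)!^C$ subsets of the following kind. A fixed linear form $\sum_{i\in I}b_iy_i$, with $1\in I$ and all $b_i\in F^\times$, vanishes on the subset, and any two of its points satisfy
\[
h((y_i/\tilde y_i)_{i\in I})\le m^CT,\qquad h((b_iy_i)_{i\in I})\le m^{Cm}T.
\]
\end{enumerate}
\end{proposition}

Write $S_\vu=u_1+\dots+u_e$. Applying (2) to $(-S_\vu:u_1:\dots:u_e)$ gives the form we need.

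\begin{corollary}\label{cor:chart}
The $\vu\in(\OO_F^\times)^e$ without vanishing subsums and with $h(S_\vu)\le T$ are covered by $(2e)^{O(e)}$ sets, called \emph{charts}, as follows. On each chart $S_\vu=\sum b_iu_i$ with fixed $b_i\in F$. If $b_i\ne0$, then any two members of the chart satisfy
\[
h(u_i/\tilde u_i)\le(2e)^CT,\qquad h(b_iu_i)\le(2e)^{Ce}T.
\]
\end{corollary}

\subsection{Proof of Proposition \ref{prop:ueq}}
We use the following consequence of \cite[Theorem 1.2]{EF} and of the description of the exceptional subspace given directly after that theorem.

\begin{lemma}[Evertse and Ferretti]\label{lem:EF}
Let $n\ge2$ and $0<\delta\le1$. For each $v\mid\infty$, choose $n$ distinct forms $L_{iv}$ among $z_1,\dots,z_n,z_1+\dots+z_n$, and reals $c_{iv}$, such that $\sum_ic_{iv}=0$ and $\sum_v\max_ic_{iv}\le1$. There are at most $10^54^nn^{10}\delta^{-2}\log(6n/\delta)$ intervals $[Q_j,Q_j^{\delta^{-1}\log 6n})$ whose union contains every $Q\ge n^{1/\delta}$ for which
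\[
H_Q(\vz):=\prod_{v\mid\infty}\max_i\big(\|L_{iv}(\vz)\|_vQ^{-c_{iv}}\big)\prod_{v\nmid\infty}\|\vz\|_v\le Q^{-\delta}
\]
has a solution $\vz\in F^n$ without vanishing subsums.
\end{lemma}

The \emph{index} of an ordered partition $\cA=(A_1,\dots,A_q)$ of $\{1,\dots,m\}$ is $[\cA]:=m!/\prod|A_j|!$. It satisfies
\begin{equation}\label{eq:index}
[\cA]\ge m!/(m-q+1)!\ge\max\{2,\sqrt m\}^{q-1}.
\end{equation}
There are at most $m^{q-1}$ compositions of $m$ into at most $q$ parts. Hence at most $W^3$ ordered partitions have index at most $W$.

The next lemma produces linear relations, at a cost that is polynomial in an index. The induction afterwards recovers this cost.

\begin{lemma}\label{lem:cover}
The set $\cY(\va,T)$ is a union of subsets of two kinds, called boxes and flags.
\begin{enumerate}
\item Any two points of a box satisfy $h(\vy/\ty)\le m^CT$ and $h(\vy)\le m^{Cm}T$. There are at most $m^{Cm}$ boxes.
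\item A flag comes with an ordered partition $\cA=(A_1,\dots,A_q)$, $q\ge2$, and with linear forms $f_1,\dots,f_q$ vanishing on it. The support of $f_j$ is exactly $A_1\cup\dots\cup A_j$, and $f_q=y_1+\dots+y_m$. For every $W$, at most $W^C$ flags have $[\cA]\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=m^{C_0}$ with a large integer $C_0$. The implied constants in the height estimates below do not depend on $C_0$. Put $\lambda_{iv}(\vy)=\log(\|\vy\|_v/\|y_i\|_v)$ and
\[
D=D(\vy):=\max_{i,\,v\mid\infty}\lambda_{iv}(\vy),\qquad B:=T+\max_i\sum_{v\nmid\infty}\lambda_{iv}(\va).
\]
The product formula gives $h(\vy)=\sum_v\lambda_{iv}(\vy)$ for each $i$. As $\sum_v|\log\|\beta\|_v|\le2T$, we have
\begin{gather}
h(\vy)\ge\max\{D,B-3T\},\qquad h(\vy)=\sum_{v\mid\infty}\lambda_{iv}(\vy)+O(B),\label{eq:h1}\\
h(\vy/\ty)\ll T+\max_{i,\,v\mid\infty}|\lambda_{iv}(\vy)-\lambda_{iv}(\ty)|.\label{eq:h2}
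\end{gather}

\emph{Step 1: the points with $D\le B/P$.} If $B\le P^2T$, they form a box. Otherwise fix one of them, $\ty$. If they spanned the hyperplane $\sum y_i=0$, then $\ty$ would be proportional to the vector of signed maximal minors of $m-1$ of the vectors $\vy/\ty$. By \eqref{eq:h2} we would get $h(\ty)\ll mB/P+m\log m$, contrary to \eqref{eq:h1}. So two independent forms vanish on these points. A non-zero combination $f_1$ of them omits a variable, and we have a flag with $q=2$.

\emph{Step 2: patterns.} For any other point, let $H\in2^\Z$ satisfy $H/2<D\le H$, and put $g_j=H/P^j$. For each $v\mid\infty$, sort the numbers $\lambda_{iv}$ increasingly, and cut wherever the gap between neighbours exceeds $g_j$. This gives an ordered partition $\cA_{v,j}$. The \emph{pattern of depth $j$} consists of these partitions and of the integers $\lfloor\text{gap}/g_j\rfloor$ for all cuts. It determines each $\lambda_{iv}/H$ up to $m/P^j$.

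The numbers $W_j=\max_v[\cA_{v,j}]$, $j\ge1$, lie between $m$ and $m!$. Let $J\ge1$ be least with $W_{J+1}\le W_J^2$, and put $W=W_J$. Then $J\le m\le W$, and
\[
W_j\le U_j:=W^{2^{j-J}}\quad(1\le j\le J+1),\qquad U_1\cdots U_{J+1}\le W^4.
\]
Suppose that the pattern of depth $j-1$ is known. For each $v$ there are at most $U_j^3$ choices of $\cA_{v,j}$, and at most $P$ choices for the integer at each cut. By \eqref{eq:index}, this leaves at most $U_j^{(3+2C_0)s}$ patterns of depth $j$. So for given $W$ there are $W^{O(1)}$ choices of $J$ and of all patterns up to depth $J+1$.

\emph{Step 3: each such choice admits only $W^{O(1)}$ values of $H$.} There are $O(\log P)$ values with $B/P<H\le PB$, so suppose that $H>PB$. The pattern of depth $1$ provides numbers $\xi_{iv}\in[0,1]$, constant on the parts of $\cA_{v,1}$ and zero on the first part, with $0\le\lambda_{iv}/H-\xi_{iv}\le m/P$.

Let $E_0,\dots,E_n$ be the common refinement of the partitions $\cA_{v,1}$. Its index is at most $W^s$, being the index of an intersection of $s$ subgroups of the symmetric group. Hence $2\le 2^n\le W^s$. Put $z_l=\sum_{i\in E_l}y_i$, and write $\xi_{lv}$ for the common value on $E_l$. Then $z_0=-(z_1+\dots+z_n)$, and $\vz=(z_1,\dots,z_n)$ has no vanishing subsum.

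For each $v\mid\infty$, discard one $z_l$ with $\xi_{lv}=0$ and use the others, up to sign, as the forms in Lemma \ref{lem:EF}. Take
\[
\bar\xi_v=\frac1n\sum_{l=0}^n\xi_{lv},\qquad c_{lv}=\frac{\bar\xi_v-\xi_{lv}}s,\qquad Q=\exp(sH).
\]
We have $\|z_l\|_v\le m\|\vy\|_v\exp(-H\xi_{lv})$ for $v\mid\infty$, and $\|z_l\|_v\le\|\vy\|_v$ otherwise. By \eqref{eq:h1}, $H\sum_{v\mid\infty}\xi_{lv}=h(\vy)+O(mH/P)$ for every $l$. Since $H>P$, it follows that
\[
\log H_Q(\vz)\le h(\vy)+s\log m-H\sum_{v\mid\infty}\bar\xi_v=-\frac{h(\vy)}n+O\Big(\frac{mH}P\Big)\le-\frac H{4m}.
\]
If $n=1$, this contradicts the product formula. Otherwise Lemma \ref{lem:EF} applies with $\delta=1/(4ms)$. It gives $4^nm^{O(1)}$ intervals, each of which accounts for $O(\log m)$ values of $H$. This proves the claim.

\emph{Step 4: linear relations.} Consider the class of points with given $H$, $J$ and patterns up to depth $J+1$. There are $W^{O(1)}$ classes for each $W\le m!$, so it suffices to show that each is a box or a flag of index $W$. Within a class, $h(\vy/\ty)\ll T+mg_{J+1}$ by \eqref{eq:h2}. If $g_{J+1}\le T$, then also $h(\vy)\ll PH\le P^{m+2}T$, and the class is a box.

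Suppose that $g_{J+1}>T$. Choose $v$ such that $\cA_{v,J}=(A_1,\dots,A_q)$ has index $W$. Let $A=A_1\cup\dots\cup A_j$ with $j<q$, and let $i\in A$. We claim that some form supported in $A$ vanishes on the class and involves $y_i$. A generic combination of these forms, over all $i\in A$, is then the required $f_j$.

Fix $\ty$ in the class, and scale the vectors $\vx=\vy/\ty$ so that $x_i=1$. Their entries have height $O(mg_{J+1})$. If the claim is false, the $i$-th standard vector of $F^A$ is a combination $\sum_\nu\theta_\nu\vx^{(\nu)}|_A$ of linearly independent restrictions of such vectors. Cramer's rule gives $h(\theta_\nu)\ll m^3g_{J+1}$. Now
\[
\tilde y_i=\sum_\nu\theta_\nu\sum_{l\in A}x_l^{(\nu)}\tilde y_l=-\sum_\nu\theta_\nu\sum_{l\notin A}x_l^{(\nu)}\tilde y_l,
\]
so $\log\|\tilde y_i/\tilde y_l\|_v\le O(m^3g_{J+1})$ for some $l\notin A$. But the gap after $A$ exceeds $g_J=Pg_{J+1}$, a contradiction.
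\end{proof}

We now prove Proposition \ref{prop:ueq} by induction on $m$. For $m=2$ there is at most one point, so let $m\ge3$ and apply Lemma \ref{lem:cover}, with $T=1$ for part (1). A box is a subset as required in (2). For $T=1$ it contains $m^{O(m)}$ points of $\cY(\va)$, by Dirichlet's unit theorem. So in both parts the boxes contribute at most $\frac12(m-1)!^C$ if $C$ is large.

Given a point of a flag, we merge the indices into clusters in $q$ stages. At stage $j$, add the elements of $A_j$ as singletons to the existing clusters, and write $f_j(\vy)=0$ as a sum with one term for each cluster. Set aside the clusters whose term is zero; no new singleton is among them. Split the other terms into minimal vanishing subsums, and merge the clusters in each subsum. After stage $q$ a single cluster remains, because $\sum y_i$ is minimal.

The mergers form a rooted tree with leaves $1,\dots,m$ and $N\ge2$ inner nodes, each labelled by its stage. If the node $\nu$ has $d_\nu$ children, then $2\le d_\nu<m$ and $\sum(d_\nu-1)=m-1$. Put
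\[
W:=(m-1)!\Big/\prod_\nu(d_\nu-1)!\ \ge2.
\]
By \eqref{eq:index}, $m^N\le(m-1)^{4(N-1)}\le W^8$. If $l_\nu$ children of $\nu$ are leaves, then $\prod d_\nu!\le m^{N-1}\prod l_\nu!$. So the partition of the leaves according to their parents has index at most $m^NW\le W^9$. It refines $\cA$, whence $[\cA]\le W^9$. The labelled tree is determined by this partition, by $N$, and by the parents and labels of the inner nodes, for which there are at most $m^{2N}$ choices. Hence at most $W^{C_1}$ pairs of a flag and a labelled tree have a given $W$, with $C_1$ independent of $C$.

Fix such a pair. Suppose that the ratios of the coordinates are known within each child of $\nu$. Then the term of each child is a known non-zero multiple of one of its coordinates. In the situation of (1), these terms form a point of a known set $\cY(\va')$ with $d_\nu$ coordinates, and this point determines the ratios within the merged cluster. Working upwards from the leaves, we find at most $\prod(d_\nu-1)!^C=(m-1)!^CW^{-C}$ points.

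For (2), do the same at the nodes strictly below the parent $\nu_1$ of the leaf $1$. These do not involve $\beta$. The terms at $\nu_1$ then form a point of a known set $\cY(\va',T)$, to which we apply (2) inductively. Since the terms are fixed multiples of coordinates $y_i$, this gives at most $(m-1)!^CW^{-C}$ subsets of the required kind.

In both parts the flags contribute at most $(m-1)!^C\sum_{W\ge2}W^{C_1-C}$, which is at most $\frac12(m-1)!^C$ for large $C$.\qed

\section{Reduction to traces of small units}\label{sec:traces}

From now on $T=\log X$ is large. We shall use the following standard consequence of lower bounds for linear forms in logarithms \cite{Matveev}:
\begin{equation}\label{eq:baker}
|u-1|\ge(2+h(u))^{-C}\qquad(u\in\OO_F^\times,\ u\ne1).
\end{equation}

An \emph{orbit of type} $K\in\cK$ is the set of conjugates of a unit $\eps$ with $\Q(\eps)=K$. It consists of $d_K$ units of $L$. Its \emph{rank} is $r_K$, and its \emph{size} is the largest modulus of its elements. Under the logarithmic embedding, with one coordinate deleted, the units of $K$ whose conjugates have modulus at most $X$ correspond to the lattice points in a simplex of volume $(d_KT)^{r_K}/r_K!$. Proper subfields contribute $O(T^{r_K-1})$ units. So the number of orbits of type $K$ and size at most $X$ is
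\begin{equation}\label{eq:orbits}
\gamma_KT^{r_K}(1+O(1/T)).
\end{equation}
Let $\cR_e$ be the set of integers $n$ with $|n|\le(k+1)X$ and $\ell(n)=e$ that have a shortest representation containing no orbit of size at most $X$.

\begin{proposition}\label{prop:rest}
Let $e\ge1$.
\begin{enumerate}
\item If $\rho(e)=0$, then $\#\NN_{L,e}\le(2e)^{Ce}$.
\item If $\max\{2,e\}\le k\le T$, then $\#\cR_e\le k^{Ce}\,T^{\rho(e)}(\Lambda/T)^{\lceil c\rho(e)\rceil}$, where $0<c\le1$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:rest}}
Fix $b_1,\dots,b_e\in F$, and consider the shortest representations $\vu\in(\OO_L^\times)^e$ of rational integers with $S_\vu=\sum b_iu_i$. They have no vanishing subsums, and they satisfy
\[
\sum_{b_i\ne1}(1-b_i)u_i=0,\qquad\sum_iu_i-\sum_i\sigma u_i=0\quad(\sigma\in\operatorname{Gal}(F/\Q)).
\]
Split each equation into minimal vanishing subsums. A \emph{family} consists of the $\vu$ with prescribed splittings and prescribed ratios of the terms within each subsum. By Proposition \ref{prop:ueq}(1), there are $(2e)^{O(e)}$ families.

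If $\vu,\tilde\vu$ are in the same family, then $\vx=\vu/\tilde\vu$ satisfies an equation $x_i=x_j$ or $x_i=\sigma x_j$ for each pair of terms in a common subsum. Join $i$ and $j$ in these cases, and let $B$ be a connected component. The equations define a $\Q$-subalgebra $K_B$ of $L^B$ on which every coordinate $\tau_i$ is injective. Thus $K_B$ is a field, and $\vx|_B$ is a unit of its ring of integers. Let $r_B$ be its unit rank.

Each subsum of the equation for $\sigma$ has terms from both of its halves. So every $\sigma\tau_j$ equals some $\tau_i$ with $i\in B$. Hence all embeddings of $K_B$ occur among the $\tau_i$, and $K_B$ is isomorphic to a subfield of $L_0$. Every subfield $K$ of $L_0$ satisfies $r_K\le\rho(d_K)$, as we see by passing to a minimal subfield of the same rank. So $r_B\le\rho(|B|)$. If $\rho(e)=0$, each family therefore has at most $C^e$ members. Taking all $b_i=1$ and summing over the lengths up to $e$ proves (1).

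For an embedding $\tau$ of $K_B$, let $s_\tau$ be the sum of the $u_i$ with $i\in B$ and $\tau_i=\tau$. Adding the relevant subsums gives $\sigma s_\tau=s_{\sigma\tau}$. Suppose that some embedding occurs only once. Then all $s_\tau$ are units of $L$. As the representation is shortest, every embedding occurs once, and $u_i=\tau_i(\eps)$ for a unit $\eps$ of $K_B$. Moreover $b_i=1$ on $B$, since otherwise the first equation would give $\tau_i=\tau_j$ with $i\ne j$. If in addition $K_B$ is isomorphic to a member of $\cK$, we call $B$ \emph{regular}.

If $B$ is not regular and $r_B>0$, then $K_B$ contains a field of rank $r_B$ and degree at most $|B|/2$. Let $r_1$ be the sum of the $r_B$ over the regular components, and $r_0$ the sum over the others. As $\rho$ is superadditive,
\begin{equation}\label{eq:ranks}
2r_0+r_1\le\rho(e).
\end{equation}

For (2), apply Corollary \ref{cor:chart} with $2T$ in place of $T$. Fix a chart, with its coefficients $b_i$, and a family, with $p$ regular components. We claim that their common members contribute at most
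\begin{equation}\label{eq:family}
k^{O(e)}\,T^{r_0+r_1}(\Lambda/T)^{\lceil p/2\rceil}
\end{equation}
elements to $\cR_e$. This implies (2), because $p\gg r_1$ and \eqref{eq:ranks} show that the integer $\rho(e)-r_0-r_1+\lceil p/2\rceil$ is at least $c\rho(e)$.

The value $n=\sum b_iu_i$ depends only on the components on which some $b_i$ is non-zero. On each of them, the logarithmic vector of $\vx|_B$ lies in a ball of radius $R=k^{O(1)}T$, so there are $O(R^{r_B})$ possibilities. Fix the coordinates on those that are not regular. Next, choose and fix the regular components on which $\eps$ does not generate $K_B$. Each has $O(R^{r_B-1})$ possibilities.

The remaining components are orbits of size greater than $X$. Let $\eps_1,\dots,\eps_q$ be their generators, and let $\lambda_j$ be the logarithm of the $j$-th size. At the cost of a factor $q!$, assume that $\lambda_1\ge\dots\ge\lambda_q>T$. For an archimedean place $v$ of $\Q(\eps_j)$, let $\lambda_{jv}$ be the logarithm of the modulus of the one or two corresponding conjugates, and let $s_{jv}\ne0$ be their sum. Then
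\[
n=\alpha+\sum_{j,v}s_{jv}
\]
with a fixed $\alpha\in\C$. Since $h(\eps_j)\le k^{O(k)}T$, inequality \eqref{eq:baker} gives
\[
\big|\log|s_{jv}|-\lambda_{jv}\big|\le\Delta:=Ck^2\Lambda.
\]
At real places this is trivial.

Call $j$ \emph{constrained} if $|\lambda_{jv}-\lambda_{jv'}|\le3\Delta$ for some $v\neq v'$, or if $\lambda_j$ is within $3\Delta$ of one of the numbers
\[
T,\qquad\lambda_{iv}\quad(i<j),\qquad\log\Big|\alpha+\sum_{i<j,\ \lambda_{iv}>\theta}s_{iv}\Big|\quad(\theta\in\R).
\]
These are $O(k)$ numbers, determined by $\eps_1,\dots,\eps_{j-1}$. So, given the earlier units, the logarithmic vector of a constrained $\eps_j$ lies in one of $O(k)$ slabs of width $O(\Delta)$. This saves a factor $O(k\Delta/R)$ in the number of choices.

Suppose that $j$ is not constrained, and that $j=q$ or $\lambda_{j+1}<\lambda_j-3\Delta$. Then only one term $s_{jv_0}$ has $\lambda_{jv_0}=\lambda_j$. The terms with $\lambda_{iv}<\lambda_j$, together with $n$, have total modulus at most $(2k+1)\exp(\lambda_j-3\Delta)\le|s_{jv_0}|/2$. The terms with $\lambda_{iv}>\lambda_j$ have $i<j$. Hence the last number above, for $\theta=\lambda_j$, is within $\Delta+\log2$ of $\lambda_j$, a contradiction.

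So every unconstrained index is followed by a constrained one, and at least $\lceil q/2\rceil$ indices are constrained. Summing over the $2^q$ possible sets of constrained indices gives \eqref{eq:family}.\qed

\section{Upper bounds for coincidences}\label{sec:clash}

Assume that $\cK\ne\emptyset$ and $2\le k\le T^\delta$ with a small $\delta>0$. A \emph{configuration} consists of an optimal $\vm$, a set of $m_K$ orbits of type $K$ and size at most $X/(2k)$ for each $K\in\cK$, and an integer $n_0\in\NN_{L,k-d(\vm)}$. Its \emph{value} is the sum of $n_0$ and all elements of the orbits.

By optimality $k-d(\vm)<\min d_K$, so $n_0$ lies in a finite set depending only on $L$. The values are therefore counted by $\NN_{L,k}(X)$. By \eqref{eq:orbits}, the number of configurations is
\begin{equation}\label{eq:conf}
c_{L,k}T^{\rho(k)}(1+O(k^2/T)).
\end{equation}

\begin{proposition}\label{prop:clash}
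After discarding a proportion $O(k^C/T)$ of the configurations, the remaining ones have pairwise distinct values.
\end{proposition}

\begin{proof}
Take two different configurations with the same value, and cancel their common orbits. The remaining sets $I$ and $J$ of orbits have the same total rank. Hence both are non-empty, and $|I|\asymp|J|$. The equality of the values is a vanishing sum of the units from $I$, the negatives of the units from $J$, and possibly one non-zero constant from a finite set. Split it into minimal vanishing subsums.

Call a unit \emph{isolated} if its subsum contains neither the constant nor another unit from the same side. Different orbits are disjoint, so such a subsum contains at least two units from the other side, and these are not isolated. Thus at most a third of all units are isolated. By symmetry we may assume that the same holds among the units from $I$. We then call $I$ \emph{exceptional}. If $|I|=p$, then $\gg p$ of its orbits contain a unit that is not isolated.

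We count the exceptional sets with $p$ orbits and total rank $r$. By Proposition \ref{prop:ueq}(1), there are $(2p)^{O(p)}$ choices for the types in $I$ and $J$, the constant, the splitting, and the ratios within the subsums. Fix these, and join two orbits of $I$ if they meet a common subsum. In a connected component of $q\ge2$ orbits, a generator of one orbit determines the others, which saves a factor $T^{q-1}\ge T^{q/2}$. Now consider a component that is a single orbit and contains a unit that is not isolated. Either this unit is determined by the constant, or the ratio of two conjugates of the generator is fixed. In the second case the generator lies in a coset of the unit group of a proper subfield. Both cases save a factor $T$. The total saving is an integral power of $T$, so there are at most $k^{O(p)}T^{r-\lceil cp\rceil}$ exceptional sets.

By \eqref{eq:orbits}, each of them occurs in a proportion at most $k^{O(p)}T^{-r}$ of the configurations. We discard all configurations containing an exceptional set. Their proportion is at most $\sum_{p\ge1}k^{O(p)}T^{-\lceil cp\rceil}\ll k^C/T$.
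\end{proof}

\section{Proofs of Theorems \ref{thm:gen} and \ref{thm:order}}\label{sec:proofgen}

\subsection{Proof of Theorem \ref{thm:gen}}
The lower bound follows from \eqref{eq:conf} and Proposition \ref{prop:clash}. For the upper bound we must compare the weights of different vectors $\vm$.

\begin{lemma}\label{lem:near}
If $d(\vm)\le k$ and $j:=\rho(k)-r(\vm)\ge1$, then $k-d(\vm)\ll j$ and $\omega(\vm)\le k^{Cj}c_{L,k}$.
\end{lemma}

\begin{proof}
Let $\theta=\max r_K/d_K$, let $\cK_0$ be the set of fields attaining this maximum, and put $D=\prod d_K$. Then $\rho(k)=\theta k+O(1)$ and $\rho(k+D)\ge\rho(k)+\theta D$. Both sides of the inequality are integers, so equality holds for all $k$ from some $k_0$ on. Since
\[
\sum_Km_K(\theta d_K-r_K)+\theta(k-d(\vm))=\theta k-r(\vm)\ll j,
\]
we have $k-d(\vm)\ll j$, and $m_K\ll j$ for $K\notin\cK_0$.

Choose a maximal $\vm'\le\vm$ that is supported on $\cK_0$, has entries divisible by $D$, and is zero or satisfies $k-d(\vm')\ge k_0$. Then $k':=k-d(\vm')\ll j$ and $\rho(k)=r(\vm')+\rho(k')$. Adding to $\vm'$ an optimal vector for $k'$ gives an optimal vector $\vm^*$ for $k$, at distance $O(j)$ from $\vm$. Thus $\omega(\vm)\le k^{O(j)}\omega(\vm^*)\le k^{O(j)}c_{L,k}$.
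\end{proof}

Let $n\in\NN_{L,k}$ with $|n|\le X$. From a shortest representation of $n$, remove orbits of size at most $X$ for as long as possible, say $m_K$ of type $K$. What remains represents an element of $\cR_e$ with $e\le k-d(\vm)$. For given $\vm$, the removed orbits can be chosen in at most $\omega(\vm)T^{r(\vm)}(1+O(k^2/T))$ ways, by \eqref{eq:orbits}. The remainder lies in $\NN_{L,k-d(\vm)}$, so the optimal $\vm$ contribute at most \eqref{eq:conf}.

If $j=\rho(k)-r(\vm)\ge1$, then $\rho(e)\le j$ and $e\ll j$. Proposition \ref{prop:rest} leaves at most $k^{O(j)}T^j(\Lambda/T)^{\lceil cj\rceil}$ remainders. There are $k^{O(1)}$ vectors $\vm$ in all. By Lemma \ref{lem:near}, those that are not optimal contribute at most
\[
c_{L,k}T^{\rho(k)}\sum_{j\ge1}k^{O(j)}(\Lambda/T)^{\lceil cj\rceil}\ll c_{L,k}T^{\rho(k)}\,\frac{k^C\Lambda}T,
\]
provided that $\delta$ is small enough.\qed

\subsection{Proof of Theorem \ref{thm:order}}

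\begin{lemma}\label{lem:greedy}
If $r_L\ge2$, then $\ell(n)\ll\log n/\log\log n$ for all integers $n\ge16$.
\end{lemma}

\begin{proof}
We may replace $L$ by the field generated by its units. Let $Q$ be large. There are $\gg Q^2$ units of height at most $Q$, and their logarithms lie in a rectangle with sides $O(Q)$ and $2\pi$. The box principle and \eqref{eq:baker} give a unit $\eps$ with $h(\eps)\le2Q$ and $Q^{-C}\ll|\log\eps|\ll Q^{-1/2}$. Put $\xi=\log\eps/|\log\eps|$.

If $L\not\subset\R$, fix a non-real unit $\zeta$. By the inverse function theorem, the map
\[
(x,y)\mapsto(\exp(x\xi)-1)+\zeta(\exp(y\xi)-1),\qquad x,y\in[-1,1],
\]
covers a disc $|z|\le c$, with $c$ independent of $\xi$. Rounding $x$ and $y$ to multiples of $|\log\eps|$, we see that each such $z$ is within $O(Q^{-1/2})$ of a sum of four units of height $O(Q^{C+1})$. If $L\subset\R$, the first bracket alone does the same for real $z$.

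Now let $\alpha$ be a sum of units whose norm has large absolute value $Y^{d_L}$. After multiplication by a unit, all its conjugates have modulus $\asymp Y$. Choose a unit $u$ with $|\alpha|/c\le|u|\ll Y$ and with modulus at most $1$ at all other archimedean places. Approximate $z=\alpha/u$ as above, with $Q=(\log Y)^{1/(C+2)}$, and multiply by $u$. We obtain $\beta$ with $\ell(\beta)\le4$ and $|\alpha-\beta|\ll YQ^{-1/2}$, while all conjugates of $\alpha-\beta$ are $O(Y)$.

So at most four units suffice to lower a large absolute norm $N$ to at most $N(\log N)^{-c}$. After $O(\log N/\log\log N)$ steps the norm is bounded. Up to multiplication by units there are finitely many algebraic integers of bounded norm in $L$, so $O(1)$ further units finish the representation.
\end{proof}

By the lemma, $\NN_{L,k}$ contains all integers $|n|\le k^{ck}$ when $k$ is large. Hence $\log\NN_{L,k}(X)\gg\min\{T,k\log k\}$. This is the required lower bound if $\cK=\emptyset$, and also if $k>T^{\delta_1}$ for a fixed $\delta_1>0$. If $\cK\ne\emptyset$ and $k\le T^{\delta_1}$ with $\delta_1$ small, we use Theorem \ref{thm:gen}. As $\rho(k)\gg k$ and $c_{L,k}\ge k^{-Ck}$, it gives $\log\NN_{L,k}(X)\gg k\log T$.

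Conversely, $\log\NN_{L,k}(X)\ll T$ is trivial, and Proposition \ref{prop:rest}(1) completes the case $\cK=\emptyset$. For any $L$ and $e\le k$, the sum $S_\vu$ takes at most $(kT)^{O(k)}$ values on each chart of Corollary \ref{cor:chart}. Thus
\[
\NN_{L,k}(X)\le(kT)^{O(k)}.
\]
This gives the remaining upper bound, in which we may assume that $k\le T$. For $k=\lfloor cT/\log T\rfloor$ with $c$ small, it also gives $\NN_{L,k}(X)\le X^{1/2}$, which proves the statement about almost all $n$.\qed

\end{document}
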